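\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!40!black,citecolor=blue!40!black,urlcolor=blue!40!black}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{majorresult}{enhanced,breakable,colback=blue!1!white,
  colframe=blue!32!black,boxrule=0.5pt,arc=1pt,parbox=false}

\newcommand{\JJ}{\mathcal J}
\newcommand{\Om}{\Omega}
\newcommand{\bl}{\widetilde{\mathrm{bl}}}
\newcommand{\col}{\operatorname{col}}

\title{\bfseries A Short Proof of the Skew-Shape Block Identity\\[3pt]
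\large Leading Blocks and a Half-Turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $n!$ times the order
polynomial of a skew Young diagram with $n$ cells enumerates the
labelings of the diagram by their number of blocks. The identity was
conjectured by Kahane and proved by Til\`epe, whose argument uses a
generalized Bender--Knuth involution and a signed formula for the
inverse of a transfer matrix. We need neither. First, removing the
block with the largest root label gives a recurrence for a refined
block enumerator. Second, when every block has weight $1$ this
enumerator is a monomial, and rotating the diagram through $180^\circ$
shows that it commutes with the kernel of the recurrence. The product
rule then gives the identity. Existence and uniqueness of the block
partition are proved along the way.
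\end{abstract}

\noindent\textbf{Keywords.} Order polynomials; skew Young diagrams;
block statistics; convolution.\\
\textbf{MSC 2020.} 05A15, 05A05, 06A07.

\section{Introduction}\label{sec:intro}
Let $P$ be a finite poset. We denote the set of its lower order ideals
by $\JJ(P)$. Its order polynomial $\Om(P;t)$ counts, at a positive
integer $t=m$, the weakly order-preserving maps from $P$ to
$[m]=\{1,\ldots,m\}$. Ferroni, Morales and Panova \cite{FMP} showed that
$\Om(P_D;t)$ has nonnegative coefficients when $P_D$ is the cell poset
of a skew Young diagram $D$. Kahane \cite[Conj.~4.7]{Kahane} proposed an
explanation. Every labeling $\sigma$ of the $n$ cells divides $D$ into
blocks, and he conjectured that their number $\bl_D(\sigma)$ satisfies
\[
 n!\,\Om(P_D;t)=\sum_{\sigma:D\xrightarrow{\sim}[n]}t^{\bl_D(\sigma)}.
\]

Kahane proved this for fences. Huang \cite{Huang} gave a second proof
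for fences and settled the circular analogue, and White \cite{White}
treated rectangles with two rows. The only proof for all skew shapes
known to us is that of Til\`epe \cite[Thm.~6.2]{Tilepe}. It starts from
a family of transfer matrices, which commute by an involution of
Galashin, Grinberg and Liu \cite{GGL}. It inverts them by a signed sum
over vertical strips, identifies their logarithmic derivative with a
kernel $A_z$ describing one block, and expands the block enumerator in
iterated integrals of that kernel.

We keep the kernel and Til\`epe's final comparison of two solutions of
one differential equation. The new observation is that the algebraic
input to this comparison can be read off from the blocks themselves.
Give the cells independent uniform labels in $(0,1)$. All blocks have
root label below $z$ exactly when the first label of every row is below
$z$, an event of probability $H_z=z^{\#\text{rows}}$. Removing the block
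with the largest root label gives the first equality in
\[
 \partial_zH_z=A_z*H_z=H_z*A_z,
\]
where $*$ is convolution over ideals. The second equality is the first
one applied to the rotated diagram. The proof needs no other
commutation, and it invokes no result from the papers above.

We fix notation in Section~\ref{sec:ideals}, construct the blocks in
Section~\ref{sec:blocks}, prove the two equalities in
Section~\ref{sec:transfer}, and deduce the identity in
Section~\ref{sec:main}. Section~\ref{sec:scope} compares the argument
with earlier work.

\section{Skew diagrams and ideal convolution}\label{sec:ideals}
A \emph{cell} is a point $(i,j)\in\mathbb Z^2$, with $i$ increasing
downward and $j$ to the right. Cells are ordered coordinatewise. A
\emph{skew diagram} is a finite set $E$ of cells that is convex: if
$a\le b\le c$ and $a,c\in E$, then $b\in E$. Up to translation these are
the shapes $\lambda/\mu$, possibly empty or disconnected. We identify $E$
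with its cell poset $P_E$, and \emph{ideal} always means lower ideal.
The ideals of $E$, their complements in $E$, and the edge-connected
components of $E$ are again skew diagrams.

A cell of $E$ is a \emph{left end} of $E$ if its left neighbor is not in
$E$, and a \emph{bottom end} of $E$ if its lower neighbor is not in $E$.
Rows and columns of $E$ are intervals. Hence the number of left ends is
the number $h(E)$ of nonempty rows, and the number of bottom ends is the
number $\col(E)$ of nonempty columns.

\begin{lemma}[The root]\label{lem:root}
A nonempty connected skew diagram $B$ has exactly one cell that is both
a left end and a bottom end. We call it the \emph{root} of $B$.
\end{lemma}
\begin{proof}
The left end of the lowest row is such a cell. Let $(i,j)$ be the left
end of another row. By connectedness, $B$ contains $(i,k)$ and $(i+1,k)$
for some $k\ge j$. Convexity gives $(i+1,j)\in B$, so $(i,j)$ is not a
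bottom end.
\end{proof}

For real-valued functions $f,g$ on skew diagrams, put
\begin{equation}\label{eq:conv}
 (f*g)(E)=\sum_{I\in\JJ(E)}f(I)\,g(E\setminus I).
\end{equation}
This product is associative. Indeed, with any bracketing, a product of
$m$ factors is a sum over the chains of ideals
$\varnothing=I_0\subseteq\cdots\subseteq I_m=E$. These chains correspond
to the weakly order-preserving maps $\pi:E\to[m]$ through
$\pi^{-1}(k)=I_k\setminus I_{k-1}$, and
\begin{equation}\label{eq:chains}
 (f_1*\cdots*f_m)(E)=\sum_{\pi}\prod_{k=1}^m f_k\bigl(\pi^{-1}(k)\bigr).
\end{equation}

\section{Canonical blocks by successive removal}\label{sec:blocks}
A \emph{labeling} of a skew diagram $E$ is an injective map
$\sigma:E\to\mathbb R$. Subdiagrams carry the restricted labeling.
Throughout this section $E$ and $\sigma$ are arbitrary.

\subsection{The block statistic}
\begin{definition}[Blocks and valid partitions]\label{def:blocks}
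Let $B\subseteq E$ be a nonempty connected skew diagram, and let
$\rho(B)$ be the label of its root. Then $B$ is a \emph{block} if all
left ends of $B$ have labels $\le\rho(B)$ and all bottom ends of $B$
have labels $\ge\rho(B)$. A partition of $E$ into blocks is \emph{valid}
if $\rho(B)\ge\rho(B')$ whenever $B,B'$ are parts containing cells
$c\in B$ and $c'\in B'$ with $c\le c'$.
\end{definition}

Proposition~\ref{prop:partition} will show that there is exactly one
valid partition. We write $\bl_E(\sigma)$ for its number of blocks. This
number depends only on the relative order of the labels.

Since labels are distinct, the inequalities defining a block are strict
away from the root. Thus $\bl$ is the statistic of
\cite[Def.~4.5]{Kahane} with the root convention of
\cite[Def.~4.1]{Tilepe}. As in those papers, root labels weakly decrease
to the south and to the east.

\subsection{Cuts and leading blocks}
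\begin{lemma}[Threshold cut]\label{lem:cut}
For every real $z$, there is exactly one ideal $I$ of $E$ such that all
bottom ends of $I$ have labels $\ge z$ and all left ends of
$E\setminus I$ have labels $<z$. We call it the \emph{$z$-cut} of $E$.
\end{lemma}
\begin{proof}
We use induction on $|E|$, the empty case being clear. Let $R$ be the
lowest row of $E$, let $c$ be its left end, and let $C$ be the column of
$E$ containing $c$. By convexity $C$ is the leftmost column, so both $C$
and $E\setminus R$ are ideals.

For any ideal $I$, the cell $c$ is either a bottom end of $I$ or a left
end of $E\setminus I$. A $z$-cut therefore contains $c$ if and only if
$\sigma(c)\ge z$. If $\sigma(c)\ge z$, it contains all of $C$, and the
$z$-cuts of $E$ are the sets $C\cup I'$ with $I'$ a $z$-cut of
$E\setminus C$. If $\sigma(c)<z$, it avoids all of $R$, and the $z$-cuts
of $E$ are those of $E\setminus R$. In both cases induction applies.
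\end{proof}

Let $M(E)$ be the largest label of a left end of $E$, with
$M(\varnothing)=-\infty$. Call a block $B$ \emph{leading} if it is an
ideal of $E$ and $M(E\setminus B)<\rho(B)$.

\begin{lemma}[The leading block]\label{lem:leading}
If $E\ne\varnothing$, then $E$ has exactly one leading block $B$, and
$\rho(B)=M(E)$.
\end{lemma}
\begin{proof}
Put $z=M(E)$. For any ideal $I$, the left ends of $I$ are left ends of
$E$, and the remaining left ends of $E$ are left ends of $E\setminus I$.
Hence a leading block has root label $z$, and so it must be the $z$-cut.

Conversely, let $I$ be the $z$-cut. It is nonempty, because $E$ has a
left end labeled $z$. The left ends of $I$ have labels $\le z$ and its
bottom ends have labels $\ge z$. The root of each component of $I$ is an
end of $I$ of both kinds, so its label is $z$. As labels are distinct,
$I$ is connected. It is therefore a block with $\rho(I)=z$, and
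$M(E\setminus I)<z$ by the definition of a cut.
\end{proof}

\begin{proposition}[Existence and uniqueness]\label{prop:partition}
There is exactly one valid partition of $E$. If $E\ne\varnothing$, it
consists of the leading block $B$ and the valid partition of
$E\setminus B$, and its largest root label is $M(E)$.
\end{proposition}
\begin{proof}
We use induction on $|E|$, starting from the empty partition of
$\varnothing$. In a valid partition of $E\ne\varnothing$, the block with
the largest root label is an ideal. So a valid partition of $E$ amounts
to a block $B$ that is an ideal, together with a valid partition of
$E\setminus B$ whose root labels are all below $\rho(B)$. By induction,
the latter exists exactly when $M(E\setminus B)<\rho(B)$, and it is then
unique. Now apply Lemma~\ref{lem:leading}.
\end{proof}

\section{The block recurrence and the half-turn}\label{sec:transfer}
From now on the labels are independent and uniform in $(0,1)$, and hence
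almost surely distinct. For real $t$ and $0\le z\le1$, define three
functions on skew diagrams:
\begin{align*}
 F_{t,z}(E)&=\mathbb E\bigl[t^{\bl_E(\sigma)}\,
               \mathbf 1_{\{M(E)<z\}}\bigr],\\
 H_z(E)&=z^{h(E)},\\
 A_z(E)&=\begin{cases}
   z^{h(E)-1}(1-z)^{\col(E)-1},&E\text{ nonempty and connected},\\
   0,&\text{otherwise}.
 \end{cases}
\end{align*}
Here $F_{t,z}(\varnothing)=H_z(\varnothing)=1$. The event $M(E)<z$ says
that $h(E)$ specified labels are below $z$, so
\begin{equation}\label{eq:t1}
 F_{1,z}=H_z.
\end{equation}

\begin{lemma}[Removing the leading block]\label{lem:rec}
For every nonempty skew diagram $E$,
\begin{equation}\label{eq:rec}
 F_{t,z}(E)=t\int_0^z(A_u*F_{t,u})(E)\,du.
\end{equation}
\end{lemma}
\begin{proof}
Fix a nonempty connected ideal $B$ of $E$, and condition on its root
label being $u$. Then $B$ is a block exactly when its $h(B)-1$ other
left ends have labels below $u$ and its $\col(B)-1$ other bottom ends
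have labels above $u$. These two sets of cells are disjoint by
Lemma~\ref{lem:root}, so the probability is $A_u(B)$.

Such a block is leading exactly when $M(E\setminus B)<u$. In that case
$M(E)=u$ and $\bl_E=1+\bl_{E\setminus B}$, by Lemma~\ref{lem:leading}
and Proposition~\ref{prop:partition}. The labels of $E\setminus B$ are
independent of those of $B$. Hence the labelings with leading block $B$
contribute
\[
 t\int_0^z A_u(B)\,F_{t,u}(E\setminus B)\,du
\]
to $F_{t,z}(E)$. Every labeling has exactly one leading block, so
summing over $B$ gives \eqref{eq:rec}.
\end{proof}

\begin{majorresult}
\begin{lemma}[Half-turn commutation]\label{lem:turn}
As functions on skew diagrams,
\begin{equation}\label{eq:turn}
 \partial_zH_z=A_z*H_z=H_z*A_z.
\end{equation}
\end{lemma}
\end{majorresult}
\begin{proof}
All three functions vanish at $\varnothing$. For the first equality, set
$t=1$ in \eqref{eq:rec}, substitute \eqref{eq:t1}, and differentiate.

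For the second, let $E^\circ=\{(-i,-j):(i,j)\in E\}$. This rotation
reverses the order of cells. Thus $E^\circ$ is a skew diagram whose
ideals are the sets $(E\setminus I)^\circ$ with $I\in\JJ(E)$. The
rotation preserves connectedness and the numbers of rows and columns, so
it does not change the values of $A_z$ or $H_z$. Applying the first
equality to $E^\circ$, we obtain
\[
 \partial_zH_z(E)=\partial_zH_z(E^\circ)
 =\sum_{I\in\JJ(E)}A_z\bigl((E\setminus I)^\circ\bigr)H_z(I^\circ)
 =(H_z*A_z)(E).\qedhere
\]
\end{proof}

\smallskip\noindent\emph{Three-cell check.}
The shape $(2,1)$ has $H_z=z^2$. Four of its ideals are nonempty and
connected, and three have nonempty connected complement. The two
convolutions in \eqref{eq:turn} are accordingly
\[
 z^2+(1-z)z+z\cdot z+z(1-z)=2z,\qquad z^2+z+z(1-z)=2z.
\]

\section{The block identity}\label{sec:main}
\begin{majorresult}
\begin{theorem}[Kahane's Conjecture~4.7; Til\`epe's Theorem~6.2]
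\label{thm:main}
Let $D$ be any skew Young diagram with $n$ cells, connected or not. Then
\begin{equation}\label{eq:main}
 n!\,\Om(P_D;t)=\sum_{\sigma:D\xrightarrow{\sim}[n]}t^{\bl_D(\sigma)}.
\end{equation}
\end{theorem}
\end{majorresult}
\begin{proof}
Fix a positive integer $m$, and let $H_z^{*m}$ be the convolution of $m$
copies of $H_z$. The product rule and Lemma~\ref{lem:turn} give
$\partial_zH_z^{*m}=m\,A_z*H_z^{*m}$. For $E\ne\varnothing$ we have
$H_0^{*m}(E)=0$ by \eqref{eq:chains}, and therefore
\[
 H_z^{*m}(E)=m\int_0^z(A_u*H_u^{*m})(E)\,du.
\]
This is the recurrence \eqref{eq:rec} with $t=m$. Since
$A_u(\varnothing)=0$, it expresses the value at $E$ through values at
diagrams with fewer cells. Both $F_{m,z}$ and $H_z^{*m}$ equal $1$ at
$\varnothing$, so induction on $|E|$ gives
\begin{equation}\label{eq:power}
 F_{m,z}=H_z^{*m}\qquad(0\le z\le1).
\end{equation}

Evaluate \eqref{eq:power} at $D$ with $z=1$. The function $H_1$ is
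identically $1$, so the right side is $\Om(P_D;m)$ by \eqref{eq:chains}.
The relative order of the random labels is uniformly distributed, so the
left side is $\frac1{n!}\sum_\sigma m^{\bl_D(\sigma)}$. The two
polynomials in \eqref{eq:main} thus agree at every positive integer, and
they are equal.
\end{proof}

\section{Scope and relation to earlier proofs}\label{sec:scope}
Theorem~\ref{thm:main} is the full statement of
\cite[Thm.~6.2]{Tilepe}. The bivariate formula
\cite[Cor.~6.3]{Tilepe} is deduced there from that statement alone, so
it also follows. The annular computations in that paper are independent
of the block identity and are not treated here. Unlike Til\`epe's proof,
the present one has not been formalized.

\medskip\noindent\textbf{Comparison with Til\`epe's proof.}\quad
The random labels, the kernel $A_z$ and its probabilistic meaning,
Lemma~\ref{lem:root}, and the closing comparison with an $m$th power all
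appear in \cite{Tilepe}. The matrix $V(z)$ used there in the last step
is defined through an inverse transfer matrix. It has entries
$H_z(J\setminus I)$ for ideals $I\subseteq J$, since it solves the same
triangular differential equation.

The saving comes from \eqref{eq:t1}, which recognizes this function as
the case $t=1$ of the enumerator being computed, and from the half-turn.
Lemma~\ref{lem:turn} replaces the imported involution, the
vertical-strip inverse, its logarithmic derivative, and the commutation
of kernels with different parameters
\cite[Lemmas~5.1 and~5.3, Prop.~5.4]{Tilepe}. The single integral
\eqref{eq:rec} replaces the iterated integrals of
\cite[Lemma~6.1]{Tilepe}. Existence and uniqueness of the valid
partition are obtained in \cite[Lemma~4.6]{Kahane} and
\cite[Lemma~4.3]{Tilepe} by inserting cells one at a time. Removing
whole blocks instead lets one construction supply both the partition and
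the recurrence.

\medskip\noindent\textbf{Other antecedents.}\quad
Huang \cite{Huang} used uniform real labels for fences. For circular
fences he conditions on the largest label at an ascent and recognizes
the resulting integrand as a derivative, which anticipates our use of
$M(E)$. The convolution \eqref{eq:conv} is the standard way to compose
order polynomials; see \cite[\S3]{FMP}. Deducing commutativity from a
symmetry that reverses products is the classical device known as
Gelfand's trick.

\medskip\noindent\textbf{Two-parameter commutation.}\quad
Although we did not need it, the commutation that \cite{Tilepe} takes
from \cite{GGL} also follows from a cut and a half-turn. For
$0\le u\le v\le1$ and a skew diagram $I$ with $k$ components, put
\[
 W(I)=(v-u)^k\,v^{h(I)-k}\,(1-u)^{\col(I)-k}.
\]
By Lemma~\ref{lem:root}, this is the probability that all left ends of
$I$ have labels $<v$ and all bottom ends have labels $\ge u$. Splitting
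the event $M(E)<v$ according to the $u$-cut gives $H_v=W*H_u$. As $W$ is
unchanged by the half-turn, we also have $H_v=H_u*W$. Hence
\[
 H_u*H_v=H_u*W*H_u=H_v*H_u.
\]
Both ends are polynomial in $u$ and $v$, so they agree identically.
After exchanging rows and columns, this is \cite[Lemma~5.1]{Tilepe}. By
\eqref{eq:chains} it is equivalent to the symmetry of the skew dual
stable Grothendieck polynomials, a theorem of Lam and Pylyavskyy
\cite{LP}.

\end{document}
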